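# A short proof of FDR control for knockoffs with composite null hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pournaderi and Xiang proved three finite-sample bounds on the false discovery rate (FDR) of the fixed-X knockoff filter under composite nulls. They concern Laplace-perturbed feature–response products, the unmodified filter, and shifted least squares. We prove all three from first principles. The main step is a deterministic identity: flipping the sign of a rejected statistic moves the "+1" in the knockoff threshold from the numerator to the denominator. Each bound then follows by comparing two densities. The proof uses no martingales, leave-one-out thresholds or conditional distributions, and it quotes no FDR theorem. It also covers a shifted Lasso method that was proposed as a heuristic.

## 1. Setting and theorem

Let $y=X\beta+\xi$, where $X\in\mathbb R^{n\times p}$ is fixed, $\xi\sim N(0,\sigma^2I_n)$ and $\sigma>0$. Let $\tilde X$ be a fixed knockoff matrix [1]. This means that $M=[X\ \tilde X]$ satisfies
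$$
G:=M^\top M=\begin{pmatrix}\Sigma&\Sigma-D\\ \Sigma-D&\Sigma\end{pmatrix},\qquad D=\operatorname{diag}(s_1,\dots,s_p),\quad s_j\ge0 .
$$
The matrix $G$ may be singular unless we say otherwise.

**Swaps.** For $z\in\mathbb R^{2p}$ and $j\le p$, write $z_j'=z_{j+p}$. Put $u_j=e_j-e_{j+p}$. The matrix $P_j=I-u_ju_j^\top$ swaps $z_j$ and $z_j'$. Subtracting column $j+p$ of $G$ from column $j$ gives
$$
Gu_j=s_ju_j,\qquad\text{and hence}\qquad P_jG=GP_j. \tag{1}
$$
In particular, $P_j$ preserves the law $N(0,\sigma^2G)$.

**Statistics.** Let $F_j$ change the sign of coordinate $j$ in $\mathbb R^p$. A measurable map $W:\mathbb R^{2p}\to\mathbb R^p$ is *antisymmetric* if
$$
W(P_jz)=F_jW(z)\qquad\text{for all } j \text{ and } z.
$$
An estimator $\mathbb R^{2p}\to\mathbb R^{2p}$ is *equivariant* if it is measurable and commutes with every $P_j$. Both may depend on $G$. The statistics in [7] are antisymmetric functions of equivariant estimators, so they are themselves antisymmetric.

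**The filter.** For $w\in\mathbb R^p$ and $t\in(0,\infty]$, let
$$
N_+(w,t)=\#\{i:w_i\ge t\},\qquad N_-(w,t)=\#\{i:w_i\le -t\},
$$
and let $\Phi(w)=\{|w_1|,\dots,|w_p|\}\setminus\{0\}$. The knockoff filter at level $q\in[0,1]$ rejects $\mathcal R(w)=\{j:w_j\ge T(w)\}$, where
$$
T(w)=\min\{t\in\Phi(w):\ 1+N_-(w,t)\le q\,N_+(w,t)\},\qquad \min\emptyset=\infty. \tag{2}
$$
This is the usual condition $(1+N_-)/(N_+\vee1)\le q$. Indeed, if $t\in\Phi(w)$ and $N_+=0$, then $N_-\ge1$ and both conditions fail. For a fixed set $H$ of nulls, write
$$
\mathrm{FDR}(H)=\mathbb E\,\frac{|\mathcal R\cap H|}{|\mathcal R|\vee1}.
$$

The following statement collects all three main results of [7]. Parts (A), (B) and (C) are its Theorems 3, 4 and 2, respectively.

**Theorem (Pournaderi and Xiang).** *Fix $\delta\in[0,\infty)^p$. Let $H_0=\{j:|\beta_j|\le\delta_j\}$ and $\gamma=M^\top y$, and let $W$ be antisymmetric.*

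**(A) Perturbed products (FRPP).** *Fix $\varepsilon>0$. Let $\Delta\in\mathbb R^{2p}$ be independent of $y$ and have independent coordinates. Let $\Delta_j$ and $\Delta_j'$ be centred Laplace variables with scale $\tau_j=2s_j\delta_j/\varepsilon$, where scale zero means the constant $0$. Then the filter at level $qe^{-\varepsilon}$, applied to $W(\gamma+\Delta)$, has $\mathrm{FDR}(H_0)\le q$.*

**(B) The unmodified filter.** *The filter at level $q$, applied to $W(\gamma)$, satisfies, for every $\varepsilon\ge0$,*
$$
\mathrm{FDR}(H_0)\le qe^{\varepsilon}+\mathbb P\big(\delta_j|\gamma_j-\gamma_j'|>\varepsilon\sigma^2\ \text{ for some } j\in H_0\big).
$$

**(C) Shifted least squares (S-OLS).** *Let $G$ be invertible, put $\hat b=G^{-1}\gamma+\binom0\delta$, and apply the filter at level $q$ to $W(\hat b)$.*

*(i) If $\operatorname{sgn}W_j(b)=\operatorname{sgn}(b_j-b_j')$ for all $j$ and $b$, then $\mathrm{FDR}(\{j:\beta_j\le\delta_j\})\le q$.*

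*(ii) If $\operatorname{sgn}W_j(b)=\operatorname{sgn}(|b_j|-|b_j'|)$ for all $j$ and $b$, then*
$$
\mathrm{FDR}(H_0)\le q+\mathbb P\big(\hat b_j+\hat b_j'<0\ \text{ for some } j\in H_0\big).
$$

In (C), [7] assumes that $|W_j(b)|$ is a function of the unordered pair $\{b_j,b_j'\}$. Together with either sign rule, this implies antisymmetry, so the statement above includes theirs.

## 2. Previous proofs and what is new

The known arguments have two stages.

**Stage 1: bound the conditional odds of the sign of $W_j$, given $|W_j|$ and the other statistics.** In [7] this takes six lemmas and a separate argument for each part. The tools are the block inverse of $G$, two Gaussian conditional laws, conditioning on unordered pairs, and convolutions of conditional densities.

For (B) and (C), this stage can be shortened by an argument of Barber and Candès [2], developed by Li and Fithian [6]; see also Sarkar and Tang [8]. One conditions on the sums $\gamma_j+\gamma_j'$ and the absolute differences $|\gamma_j-\gamma_j'|$, and uses the independence of sums and differences. That independence fails after the Laplace noise in (A) is added.

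**Stage 2: turn the odds bound into an FDR bound.** Here [7] quotes the result of Barber, Candès and Samworth [3, Theorem 2]. Its proof reduces the false discovery proportion to a ratio of null counts and introduces a leave-one-out threshold $T_j$ for each $j$. It then conditions, and uses a further lemma to show that the relevant $T_j$ coincide.

For (C)(i), one can instead use the martingale inequality [2, Lemma 1], which extends the optional stopping proof of [1]. Recent accounts use these same two methods. Hemerik [5] gives the martingale proof. Zhang [9] invokes the leave-one-out argument, and also obtains bounds that average the odds over the negative statistics.

**What is new.** The theorem belongs to [7]. The contribution here is a proof that simplifies both stages.

1. Stage 2 becomes a pointwise identity with a single explicit threshold (Lemma 1). To my knowledge this identity is new.
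2. The identity lets us compare the law of the data directly with the law of the swapped data. The conditional odds of Stage 1 are therefore never needed. Part (A) reduces to translating a Laplace density. Parts (B) and (C) become two cases of one inequality (Proposition 3).
3. The same inequality extends (C) to the method S-LASSO2, for which [7] gives no guarantee (Corollary 4).

Several ingredients are borrowed. Changing one sign at a time, and discarding the event on which a likelihood ratio is large, are ideas from [3]. The quantity $\ell_j$ below is the log-odds of [6], up to sign and a shift. The Laplace density bound is that of Dwork, McSherry, Nissim and Smith [4], and is also used in [7]. Everything we use is proved below.

## 3. Proof of the theorem

### 3.1. Moving the +1

**Lemma 1.** *There are measurable functions $g_1,\dots,g_p\ge0$ on $\mathbb R^p$ such that $\sum_jg_j\le q$ and*
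$$
\frac{\mathbf 1\{j\in\mathcal R(w)\}}{|\mathcal R(w)|\vee1}=g_j(F_jw)\qquad\text{for all } j \text{ and } w. \tag{3}
$$

*Proof.* Move the $+1$ in (2) to the other count, and define
$$
S(v)=\min\{t\in\Phi(v):\ N_-(v,t)\le q\,(1+N_+(v,t))\},\qquad
g_j(v)=\frac{\mathbf 1\{v_j\le-S(v)\}}{1+N_+(v,S(v))}.
$$
By the definition of $S$,
$$
\sum_jg_j(v)=\frac{N_-(v,S(v))}{1+N_+(v,S(v))}\le q,
$$
where the sum is $0$ if $S(v)=\infty$.

Now put $v=F_jw$. If $w_j\le0$, both sides of (3) vanish, so let $w_j>0$. We have $\Phi(v)=\Phi(w)$, and for $0<t\le w_j$,
$$
N_-(v,t)=1+N_-(w,t),\qquad 1+N_+(v,t)=N_+(w,t).
$$
Thus $S(v)$ and $T(w)$ are defined by the same condition on $(0,w_j]$. If both exceed $w_j$, both sides of (3) vanish. Otherwise $S(v)=T(w)\le w_j$, and both sides equal $1/N_+(w,T(w))$. ∎

No assumption about ties or zeros was needed.

**Lemma 2.** *Apply the filter at level $q$ to $W(Z)$, where $W$ is antisymmetric and $Z$ is any random vector in $\mathbb R^{2p}$. Suppose that for each $j\in H$ there is an event $A_j$ such that*
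$$
\mathbb E\big[h(P_jZ)\mathbf 1_{A_j}\big]\le e^{\varepsilon}\,\mathbb E\,h(Z)\qquad\text{for all measurable } h\ge0. \tag{4}
$$
*Then $\mathrm{FDR}(H)\le qe^{\varepsilon}+\mathbb P(A_j\text{ fails for some } j\in\mathcal R\cap H)$.*

*Proof.* If $A_j$ fails for some $j\in\mathcal R\cap H$, bound the false discovery proportion by $1$. Otherwise, by (3) and antisymmetry, it equals
$$
\sum_{j\in H}g_j(W(P_jZ))\,\mathbf 1_{A_j}.
$$
By (4), this nonnegative sum has expectation at most $e^{\varepsilon}\,\mathbb E\sum_jg_j(W(Z))\le qe^{\varepsilon}$. ∎

### 3.2. Proof of (A)

Write $Z=\gamma+\Delta=\mu+(M^\top\xi+\Delta)$, where $\mu=G\binom\beta0$. The swap $P_j$ preserves the laws of the independent vectors $M^\top\xi\sim N(0,\sigma^2G)$ and $\Delta$. By (1), $P_j\mu=\mu-s_j\beta_ju_j$. So, in law, swapping is the same as translating the Laplace noise:
$$
P_jZ\ \overset d=\ \gamma+(\Delta-s_j\beta_ju_j).
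$$

Let $j\in H_0$. The translation moves only $\Delta_j$ and $\Delta_j'$, each by at most $s_j\delta_j=\varepsilon\tau_j/2$. If $\tau_j=0$, nothing moves. Otherwise each has density proportional to $e^{-|x|/\tau_j}$. By the triangle inequality, the translation multiplies each of these two densities by at most $e^{\varepsilon/2}$.

Since $\gamma$ and the coordinates of $\Delta$ are independent, integration gives $\mathbb E\,h(P_jZ)\le e^{\varepsilon}\,\mathbb E\,h(Z)$ for all measurable $h\ge0$. Apply Lemma 2 at level $qe^{-\varepsilon}$, with every $A_j$ equal to the whole sample space. ∎

### 3.3. One inequality for (B) and (C)

**Proposition 3.** *Fix $a\in\mathbb R^p$ and put*
$$
Z=M^\top(y+\tilde Xa)=\gamma+G\tbinom0a,\qquad \ell_j(z)=(\beta_j-a_j)(z_j-z_j')/\sigma^2 .
$$
*Apply the filter at level $q$ to any antisymmetric function of $Z$. Then, for every $H$ and every $\varepsilon\ge0$,*
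$$
\mathrm{FDR}(H)\le qe^{\varepsilon}+\mathbb P\big(\ell_j(Z)>\varepsilon\ \text{ for some } j\in\mathcal R\cap H\big). \tag{5}
$$

*Proof.* Put $\theta=\binom\beta a$, so that $y+\tilde Xa\sim N(M\theta,\sigma^2I_n)$. Relative to $N(0,\sigma^2I_n)$, this law has density $x\mapsto c\exp(\theta^\top M^\top x/\sigma^2)$ for a constant $c$. This is a function of $M^\top x$. Hence $Z$ has density
$$
f(z)=c\exp(\theta^\top z/\sigma^2)
$$
relative to $\nu=N(0,\sigma^2G)$, even when $G$ is singular. We have $f(z)=e^{\ell_j(z)}f(P_jz)$, and $P_j$ preserves $\nu$. Therefore, for measurable $h\ge0$,
$$
\int_{\{\ell_j\le\varepsilon\}}h(P_jz)f(z)\,d\nu(z)\le e^{\varepsilon}\int h(P_jz)f(P_jz)\,d\nu(z)=e^{\varepsilon}\,\mathbb E\,h(Z).
$$
This is (4) with $A_j=\{\ell_j(Z)\le\varepsilon\}$, so Lemma 2 applies. ∎

**Proof of (B).** Take $a=0$ in (5). For $j\in H_0$ we have $\ell_j(\gamma)\le\delta_j|\gamma_j-\gamma_j'|/\sigma^2$. ∎

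**Proof of (C).** Take $a=\delta$ and $\varepsilon=0$, so that $\hat b=G^{-1}Z$. By (1), the map $z\mapsto W(G^{-1}z)$ is antisymmetric, and $Z_j-Z_j'=s_j(\hat b_j-\hat b_j')$. In both parts, a null $j$ has $\beta_j\le\delta_j$. For such $j$,
$$
\ell_j(Z)>0\quad\Longrightarrow\quad Z_j<Z_j'\quad\Longrightarrow\quad \hat b_j\le\hat b_j'. \tag{6}
$$

In (i), a rejected $j$ has $\hat b_j>\hat b_j'$. By (6), the event in (5) is empty.

In (ii), a rejected $j$ has $(\hat b_j-\hat b_j')(\hat b_j+\hat b_j')>0$. By (6), the event in (5) implies that $\hat b_j+\hat b_j'<0$ for some $j\in H_0$. ∎

This completes the proof of the theorem.

## 4. Consequences and a comparison

**The two corollaries in [7].** For an exact two-sided test, apply (C)(i) at level $q/2$ to both $y$ and $-y$, and reject the union of the two rejection sets. The set $H_0$ lies in both one-sided null sets. The false discovery proportion of a union is at most the sum of the two proportions, so $\mathrm{FDR}(H_0)\le q$.

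For the opposite shift $\hat b=G^{-1}\gamma-\binom0\delta$, take $a=-\delta$. Then $\beta_j-a_j\ge0$ on $H_0$, so the last two inequalities in (6) reverse. This gives (C)(ii) with the event $\hat b_j+\hat b_j'>0$ in place of $\hat b_j+\hat b_j'<0$.

**The shifted Lasso.** The proof of (C) used least squares only for equivariance and for the second implication in (6). The S-LASSO2 estimator of [7] is
$$
\hat b\in\arg\min_{b\in\mathbb R^{2p}}\ \|y+\tilde X\delta-Mb\|_2^2+\lambda\|b\|_1,
$$
where $\lambda\ge0$ is fixed. With $Z=M^\top(y+\tilde X\delta)$, it minimises
$$
Q_Z(b)=b^\top Gb-2b^\top Z+\lambda\|b\|_1 .
$$

**Corollary 4.** *Suppose that $G$ is invertible or, more generally, that the minimiser is chosen as an equivariant function of $Z$. Then both conclusions of (C) hold for S-LASSO2.*

*Proof.* By (1), $Q_{P_jZ}(P_jb)=Q_Z(b)$. If $G$ is invertible, the minimiser is unique and continuous in $Z$, and is therefore equivariant. In either case Proposition 3 applies, with $a=\delta$ and $\varepsilon=0$. Minimality gives
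$$
0\le Q_Z(P_j\hat b)-Q_Z(\hat b)=2(\hat b_j-\hat b_j')(Z_j-Z_j').
$$
Hence (6) holds, and the rest of the proof of (C) is unchanged. ∎

Thus S-LASSO2 with the sign rule in (i) controls the one-sided FDR at level $q$. The two-sided bound keeps its additive term. This is consistent with the slight FDR violation that [7] reports in a two-sided simulation.

**Relation to the leave-one-out proof.** When $w_j<0$, the threshold used in [3] is $T_j=T(F_jw)$. The proof of Lemma 1 shows that $T_j=S(w)$ whenever $w_j\le-T_j$. So $S$ is an explicit formula for the common value of the thresholds that [3] compares pairwise. Its defining inequality already gives $\sum_jg_j\le q$, which removes both the comparison lemma and the ratio of null counts. The arguments of [1–3] also bound the expectation of that ratio. That bound is useful elsewhere, but the theorem does not require it.
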